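\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\H{\mathbb{H}}
\def\g{\mathfrak{g}}
\def\sp{\mathfrak{sp}}
\def\D{\mathcal{D}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\Q{\mathbb{Q}}
\def\k{\kappa}
\def\scal{\mathrm{scal}}
\def\Re{\operatorname{Re}}
\def\Hom{\operatorname{Hom}}
\def\cyc{\sum_{\mathrm{cyc}}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{A direct proof of the local sphere theorem\\ for quaternionic contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the local sphere theorem for quaternionic contact (qc) structures, in the form established by J. Alt: the tensor of S. Ivanov and D. Vassilev is the homogeneity two component of the Weyl curvature, it is conformally covariant, and it vanishes exactly when the structure is locally that of the sphere. We find the tensor by cancelling the torsion of the Biquard connection, which requires no Ricci identities and also yields the qc Weyl connection. The higher components of the curvature are removed by two positivity arguments, which take the place of Kostant's theorem. All dimensions $4n+3\geq 7$ are treated together.
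\end{abstract}

\section{Introduction}

Quaternionic contact (qc) structures were introduced by O. Biquard \cite{B}. They are modelled on the sphere $S^{4n+3}=Sp(n+1,1)/P$, the boundary of quaternionic hyperbolic space. The local sphere theorem says that one explicit tensor, built from the curvature and torsion of the Biquard connection, decides whether a qc manifold is locally isomorphic to this model.

The theorem is due to Ivanov and Vassilev \cite{IV}. They compute how their tensor $WR$ behaves under a change of scale, and then verify the integrability conditions of the equations for a flat scale. Both steps are long tensor calculations. Alt \cite{Alt} identified $WR$ with a component of the curvature of the normal Cartan connection, and deduced its properties from the theory of parabolic geometries. His proof uses the prolongation theorem \cite{Tan,CSch}, Kostant's theorem \cite{K}, Weyl structures \cite{CS03}, the Ricci identities of \cite{IMV}, and the eigenvalues of the Kostant Laplacian. Later, Minchev and Slov\'ak \cite{MS} constructed the Cartan connection and all of its curvature components by exterior calculus, following Chern and Moser.

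We give a proof of Alt's form of the result, theorem \ref{main} below, which rests on two observations. The first is that the normality equation need not be solved. The Biquard torsion has the shape $T(\xi_s,\cdot)=I_sL-\alpha_s$, so it can be cancelled by inspection. The Bianchi identity then forces the remaining curvature of homogeneity two to be of hyperk\"ahler type, and such a tensor is automatically normal. The second is that in homogeneity greater than two, once the evident normalizations are made, the Bianchi identity has only the zero solution. In the two cases where this is not immediate, one contraction of the identity equates a squared norm with a negative multiple of a squared norm.

Two results are quoted. One is Biquard's theorem, which defines the tensors in the statement. The other is that a solution of the Maurer--Cartan equation is locally of the form $h^{-1}dh$. The normal Cartan connection enters only because the theorem names one of its curvature components. The proofs of covariance and flatness do not use its existence.

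The formulae we arrive at are those of \cite{IV,Alt}, and our matrix conventions are adapted from \cite{Alt}. Correcting a connection one homogeneity at a time, as in lemma \ref{calculus}, is the standard method of \cite{Tan,CSch,CS03}. Proposition \ref{vanishing} is a special case of Kostant's theorem, and the use of positivity to prove it is in the spirit of his Hodge theory. For parabolic contact geometries, Aldape \cite{Ald} has likewise expressed the lowest component of the Rho-tensor by torsion. What we contribute is the proofs in sections 3 and 4.

Section 2 fixes the notation. Section 3 treats homogeneities one and two, and section 4 treats the higher ones and concludes the proof. The brackets of $\sp(n+1,1)$ are listed in the appendix.

\section{Cochains and adapted forms}

\subsection{Algebraic preliminaries}

Let $D=\H^n$, regarded as column vectors, and let $V=\operatorname{Im}\H$, with orthonormal basis $(\xi_1,\xi_2,\xi_3)=(-i,-j,-k)$. For $u,v\in D$ put
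\[
g(u,v)=\Re (u^*v),\qquad I_su=u\xi_s,\qquad \omega_s(u,v)=g(I_su,v).
\]
We write $\{e_a\}$ for a real orthonormal basis of $D$, and $\langle A,B\rangle=\sum_a g(Ae_a,Be_a)$ for real endomorphisms of $D$. The Lie algebra $\g$ of $G=Sp(n+1,1)$ consists of the matrices
\begin{equation}\label{matrix}
\begin{pmatrix}\zeta&-z^*&q\\ u&A&z\\ p&-u^*&-\bar\zeta\end{pmatrix},
\qquad p,q\in\operatorname{Im}\H,\quad u,z\in\H^n,\quad \zeta\in\H,\quad A\in\sp(n).
\end{equation}
It is graded by
\[
p\in\g_{-2}=V,\quad u\in\g_{-1}=D,\quad (\zeta,A)\in\g_0=\H\oplus\sp(n),\quad z^+\in\g_1,\quad q\in\g_2,
\]
where $z^+$ denotes the matrix determined by $z$ alone. Put $\g_-=V\oplus D$ and $\g^i=\bigoplus_{j\geq i}\g_j$, and let $P\subset G$ be the block upper triangular subgroup. We identify $\g_0$ with its action on $D$, so that $\sp(1)=\operatorname{Im}\H\subset\g_0$ is spanned by the $I_s$. The \emph{real part} of $(\zeta,A)$ is $\Re\zeta$. Elements of $\g_0$ with zero real part act skew-symmetrically on $D$ and on $V$, and among them only those of $\sp(n)$ act trivially on $V$.

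\begin{Lemma}\label{elementary}
(i) A linear map $A$ from a Euclidean space to its skew endomorphisms which satisfies $A(x)y=A(y)x$ is zero.

(ii) If $z_1,z_2,z_3\in\H^m$ satisfy $z_s\xi_r=z_r\xi_s$ for all $r,s$, they are zero. Hence a linear map $\psi:V\to\g_j$, $j\geq1$, with $[p,\psi(p')]=[p',\psi(p)]$ is zero.
\end{Lemma}

\begin{proof}
(i) A trilinear form which is symmetric in its first two arguments and skew in its last two vanishes.

(ii) Write $z_s=y_s\xi_s$. The hypothesis gives $y_r=-y_s$ for $r\neq s$, so $y_1=-y_2=y_3=-y_1$. The last assertion follows from (\ref{br2}).
\end{proof}

Let $C^k$ be the space of alternating $k$-linear maps from $\g_-$ to $\g$. It is the sum of the subspaces $C^k_l$ of \emph{homogeneity} $l$, whose elements raise the total degree by $l$. The component of $\k$ in $C^k_l$ is written $\k^{(l)}$. The Lie algebra differential preserves homogeneity, satisfies $\partial^2=0$, and is given by
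\[
\partial\phi(X,Y)=[X,\phi Y]-[Y,\phi X]-\phi[X,Y],\qquad
\partial\k(X,Y,Z)=\cyc\big([X,\k(Y,Z)]-\k([X,Y],Z)\big).
\]
Thus $\k\in C^2$ is a cocycle when, for all $p,p',p''\in V$ and $u,v,w\in D$,
\begin{align}
\textstyle\cyc\,[p,\k(p',p'')]&=0,\label{VVV}\\
[p,\k(p',u)]-[p',\k(p,u)]+[u,\k(p,p')]&=0,\label{VVD}\\
[p,\k(u,v)]-[u,\k(p,v)]+[v,\k(p,u)]+\k(p,[u,v])&=0,\label{VDD}\\
\textstyle\cyc\big([u,\k(v,w)]-\k([u,v],w)\big)&=0.\label{DDD}
\end{align}
We call $\k$ \emph{normal} if it is orthogonal to $\partial C^1$ for the inner product induced by $\Re\operatorname{tr}(XY^*)$. This is the usual condition $\partial^*\k=0$, since the Kostant codifferential is, up to a constant factor, the adjoint of $\partial$ \cite[\S3.3.1]{CS09}.

Let $\W\subset C^2_2$ be the space of curvature tensors of hyperk\"ahler type. These are the maps $W:\Lambda^2D\to\sp(n)$ with $\cyc W(u,v)w=0$, extended by zero when an argument lies in $V$.

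\begin{Lemma}\label{Wnormal}
Every $W\in\W$ satisfies $\sum_aW(u,e_a)e_a=0$ and is normal.
\end{Lemma}

\begin{proof}
As an algebraic curvature tensor, $W$ is symmetric under exchange of pairs. Since $\sp(n)\perp I_s$, this gives $\sum_aW(e_a,I_se_a)=0$. Summing the cyclic identity for $(e_a,I_1e_a,u)$ over $a$ then gives $2I_1\sum_aW(u,e_a)e_a=0$.

Let $\phi\in C^1_2$, with $\phi(u)=(Bu)^+$. In the notation of (\ref{br3}), $\partial\phi(u,v)$ has the $\sp(n)$-component
\[
u\wedge Bv-v\wedge Bu+2\sum_s\omega_s(u,v)\,\phi(\xi_s)_{\sp(n)}.
\]
By (\ref{pair}), its inner product with $W$ involves only the two traces just shown to vanish.
\end{proof}

\subsection{The adapted forms of a qc manifold}

A qc manifold $(M,\D,\Q,[g])$ of dimension $4n+3$ carries a distribution $\D$ of rank $4n$, with a quaternionic structure $\Q$ and a compatible conformal class $[g]$. For $g\in[g]$ and a local quaternionic triple $(I_1,I_2,I_3)$ of $\Q$, one requires $1$-forms $\eta^1,\eta^2,\eta^3$ with common kernel $\D$ such that
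\begin{equation}\label{contact}
d\eta^s(u,v)=2g(I_su,v)\qquad (u,v\in\D).
\end{equation}
These forms are unique. Their \emph{Reeb fields} $\xi_s$ are defined by $\eta^r(\xi_s)=\delta^r_s$ and $d\eta^r(\xi_s,u)=-d\eta^s(\xi_r,u)$ for $u\in\D$. They exist if $n>1$. If $n=1$ we assume their existence, as in \cite{IV,Alt}. They span a complement $\V$ of $\D$ which depends only on $g$.

\begin{Theorem}[\cite{B,Duch}]\label{Biquard}
The Biquard connection $\nabla$ of $g\in[g]$ preserves $\D$, $\V$, $g$, $\Q$ and the identification $\xi_s\mapsto I_s$. For $u,v\in\D$, its torsion satisfies
\begin{equation}\label{torsion}
T(u,v)=2\sum_s\omega_s(u,v)\xi_s,\qquad T(\xi_s,u)=\tfrac14(I_sT^0-T^0I_s)u+I_sUu,
\end{equation}
where $T^0$ and $U$ are trace-free symmetric endomorphisms of $\D$ with $\sum_sI_sT^0I_s=T^0$ and $UI_s=I_sU$.
\end{Theorem}

Equation (\ref{torsion}) serves to define the tensors $T^0$ and $U$ of \cite{IMV}; for this way of writing Biquard's result, see \cite[propositions 2.2, 2.3]{IV}. We identify symmetric endomorphisms with bilinear forms by means of $g$. The curvature of $\nabla$ is $R$, and we put $R(u,v,w,y)=g(R(u,v)w,y)$ and $\scal=\sum_{a,b}R(e_a,e_b,e_b,e_a)$.

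A \emph{$g$-frame} is a local trivialization $\D\to D$ under which $g$ and a triple of $\Q$ become the standard ones. A \emph{frame} is a $g$-frame for some $g\in[g]$. In a $g$-frame, the conditions on $T^0$ say that $T^0=\sum_sI_sS_s$ with $S_s\in\sp(n)$. Hence
\begin{equation}\label{S}
I_sT^0+T^0I_s=-2S_s\in\sp(n).
\end{equation}

We call a local $\g$-valued $1$-form $\theta=\theta_{-2}+\dots+\theta_2$ on $M$ \emph{adapted} if $\theta_{-1}|_\D$ is a frame and $\theta_{-2}=\sum_s\eta^s\xi_s$, where the $\eta^s$ belong to that frame. Then $\theta_-=\theta_{-2}+\theta_{-1}$ trivializes $TM$. For $X\in\g_-$ let $\tilde X$ be the vector field with $\theta_-(\tilde X)=X$. The curvature $K=d\theta+\frac12[\theta,\theta]$ defines a $C^2$-valued function $\k(X,Y)=K(\tilde X,\tilde Y)$. We say that $\theta$ has \emph{order $l$} if $\k^{(j)}=0$ for all $j<l$. By (\ref{contact}) and (\ref{br1}), every adapted form has order one.

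\begin{Lemma}\label{calculus}
Let $\theta$ be an adapted form of order $l\geq1$.

(a) $\partial\k^{(l)}=0$.

(b) Let $1\leq m\leq l$, and let $\phi$ be a function with values in $\bigoplus_{j\geq m}C^1_j$. Then $\theta'=\theta+\phi\circ\theta_-$ is adapted, has the same frame, has order $m$, and satisfies $\k'^{(m)}=\k^{(m)}+\partial\phi^{(m)}$. Every adapted form with the same frame arises in this way with $m=1$.

(c) There is an adapted form $\theta'$ of order $l$ with the same frame, such that $\k'^{(l)}=\k^{(l)}$ and $\Re\theta'_0=0$ on $\D$.
\end{Lemma}

\begin{proof}
Let $X,Y,Z\in\g_-$ have degrees $i,j,k$. Order $l$ means that $K(\tilde X,\tilde Y)\in\g^{i+j+l}$, and then $\k^{(l)}(X,Y)$ is the class of this element modulo $\g^{i+j+l+1}$. Adding sections of $\D$ to the fields $\tilde p$, $p\in V$, affects neither statement. So the order and $\k^{(l)}$ depend only on $K$ and the frame. Moreover,
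\[
\theta(\tilde X)\equiv X \pmod{\g^{i+1}},\qquad \theta_-([\tilde X,\tilde Y])\equiv[X,Y]\pmod{\g^{i+j+1}}.
\]
The second congruence is (\ref{contact}) if $i=j=-1$, and is vacuous otherwise.

For (a), evaluate the Bianchi identity $dK+[\theta,K]=0$ on $\tilde X,\tilde Y,\tilde Z$. Modulo $\g^{i+j+k+l+1}$ the derivatives of $\k$ drop out, and $\partial\k^{(l)}(X,Y,Z)$ remains.

For (b), put $\psi=\phi\circ\theta_-$. Then $K'-K=d\psi+[\theta,\psi]+\frac12[\psi,\psi]$, whose value on $\tilde X,\tilde Y$ is $\partial\phi^{(m)}(X,Y)$ modulo $\g^{i+j+m+1}$. Two adapted forms have the same frame exactly when their difference maps $\D$ into $\g^0$ and $TM$ into $\g^{-1}$, which gives the remaining claims.

For (c), use a gauge transformation
\begin{equation}\label{gauge}
\theta'=\mathrm{Ad}(\gamma^{-1})\theta+\gamma^{-1}d\gamma,\qquad K'=\mathrm{Ad}(\gamma^{-1})K,
\end{equation}
with $\gamma=\exp z^+$ for an $\H^n$-valued function $z$. The form $\gamma^{-1}d\gamma$ has values in $\g^1$, and $\gamma$ acts trivially on each $\g^j/\g^{j+1}$. So $\theta_{-2}$, the frame, the order and $\k^{(l)}$ are unchanged. On $\D$, the form $\Re\theta_0$ changes by $\Re[\theta_{-1},z^+]=g(z,\theta_{-1})$, and a suitable $z$ makes it zero.
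\end{proof}

\section{The qc Weyl connection from the Biquard torsion}

Fix $g\in[g]$ and a $g$-frame. Together with the Reeb fields, the frame gives an isomorphism $\theta_-:\V\oplus\D\to V\oplus D$. By theorem \ref{Biquard} and (\ref{br1}), in this trivialization $\nabla=d+\operatorname{ad}\theta_0$ for a form $\theta_0$ with values in $\sp(1)\oplus\sp(n)$. The adapted form $\theta^B=\theta_-+\theta_0$ has curvature $K=T+\frac12[\theta_-,\theta_-]+R$. By (\ref{torsion}) it therefore has order two, with
\[
\k^{(2)}(u,v)=R(u,v),\qquad \k^{(2)}(\xi_s,u)=T(\xi_s,u).
\]
For a function $\lambda$, to be chosen in a moment, put
\begin{equation}\label{Lalpha}
L=\tfrac12T^0+U+\lambda\,\mathrm{Id},\qquad \alpha_s=\tfrac14(I_sT^0+T^0I_s)+\lambda I_s .
\end{equation}
By (\ref{S}), $\alpha_s\in\sp(1)\oplus\sp(n)$, and (\ref{torsion}) becomes
\begin{equation}\label{key}
T(\xi_s,\cdot)=I_sL-\alpha_s .
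\end{equation}
Define $\phi\in C^1_2$ by $\phi(\xi_s)=\alpha_s$ and $\phi(u)=(Lu)^+$, and let $\theta^g=\theta^B+\phi\circ\theta_-$. By lemma \ref{calculus}(b), $\theta^g$ has order two, and its $\k^{(2)}(u,v)$ equals
\begin{equation}\label{Wshort}
W_g(u,v):=R(u,v)+[u,(Lv)^+]-[v,(Lu)^+]+2\sum_s\omega_s(u,v)\alpha_s .
\end{equation}
To expand this, write $L_s(u,v)=g(I_sLu,v)$ and
\[
(A\star B)(u,v,w,y)=A(u,w)B(v,y)+A(v,y)B(u,w)-A(v,w)B(u,y)-A(u,y)B(v,w).
\]
Substituting (\ref{br4}) and (\ref{Lalpha}) into $W_g(u,v,w,y)=g(W_g(u,v)w,y)$ gives
\begin{equation}\label{Wlong}
\begin{split}
W_g(u,v,w,y)={}&\Big(R+g\star L+\sum_s\omega_s\star L_s\Big)(u,v,w,y)+\sum_s\big(L_s(u,v)-L_s(v,u)\big)\omega_s(w,y)\\
&-\frac12\sum_s\omega_s(u,v)\big(T^0(w,I_sy)-T^0(I_sw,y)\big)+2\lambda\sum_s\omega_s(u,v)\omega_s(w,y).
\end{split}
\end{equation}
This expression does not depend on the choice of $g$-frame.

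\begin{Proposition}\label{two}
For $\lambda=\scal/\big(32n(n+2)\big)$, the form $\theta^g$ satisfies $\k^{(2)}=W_g\in\W$.
\end{Proposition}

\begin{proof}
Begin with an arbitrary $\lambda$, and write $\k$ for the cocycle $\k^{(2)}$ of $\theta^g$. By (\ref{key}),
\[
\k(\xi_s,u)=T(\xi_s,u)-I_sLu+\alpha_su=0.
\]
So (\ref{VDD}) reduces to
\begin{equation}\label{reduced}
[\k(u,v),p]=\k(p,[u,v]).
\end{equation}
Since $L$ is symmetric, $\k(u,v)$ has zero real part, and so acts skew-symmetrically on $V$. The brackets $[u,v]$ span $V$, so $p\mapsto\k(p,p')$ is skew for every $p'$. Thus $\k|_{\Lambda^2V}$ is a $3$-form on $V$, that is, $\k(\xi_r,\xi_s)=c\,\xi_t$ for $(r,s,t)$ cyclic and some function $c$.

The contribution of $\phi$ to $\k(\xi_r,\xi_s)$ is $[\xi_r,\alpha_s]-[\xi_s,\alpha_r]=4\lambda\xi_t$. Hence exactly one function $\lambda$ makes $c=0$. With this choice, (\ref{reduced}) shows that $\k(u,v)\in\sp(n)$, and (\ref{DDD}) becomes $\cyc\k(u,v)w=0$. So $\k=W_g\in\W$.

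To identify $\lambda$, apply the trace $\sum_{a,b}W_g(e_a,e_b,e_b,e_a)$ to (\ref{Wlong}). The result is zero by lemma \ref{Wnormal}. The trace-free tensors $T^0$ and $U$ contribute nothing, because an $Sp(1)Sp(n)$-invariant linear functional on symmetric forms is a multiple of the trace. The term $g\star L$ contributes $-8n(4n-1)\lambda$, and each of the other three sums containing $\lambda$ contributes $-24n\lambda$. Hence $\scal=32n(n+2)\lambda$.
\end{proof}

From now on $\lambda$ has this value. To compare $\theta^g$ with other adapted forms we need the following.

\begin{Lemma}\label{one}
Let $\phi\in C^1_m$, with $m=1$ or $2$, satisfy $\partial\phi=0$. If the values of $\phi$ in $\g_0$ have zero real part, then $\phi=0$.
\end{Lemma}

\begin{proof}
Let $m=1$. In the equation $[\xi_s,\phi(u)]=[u,\phi(\xi_s)]$ the left side is orthogonal to $\xi_s$. So $\omega_s(u,\phi(\xi_s))=0$ for all $u$, and $\phi|_V=0$. Now $\partial\phi(u,v)=\phi(u)v-\phi(v)u$, and lemma \ref{elementary}(i) gives $\phi=0$.

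Let $m=2$. The equation $\partial\phi(p,p')=0$ and lemma \ref{elementary}(i) give $\phi(\xi_s)=A_s\in\sp(n)$. If $\phi(u)=(Bu)^+$, then $\partial\phi(\xi_s,u)=0$ says that $I_sB=A_s$. So $B=-I_1A_1=-I_2A_2$ both commutes and anticommutes with $I_1$. Hence $B=0$ and $A_s=0$.
\end{proof}

\begin{Theorem}\label{unique}
Let $\theta$ be an adapted form whose frame is a $g$-frame, and suppose that $\k^{(1)}$ and $\k^{(2)}$ are normal. Then $\k^{(1)}=0$ and $\k^{(2)}=W_g$. If also $\Re\theta_0=0$, then $\theta-\theta^g$ has only components of homogeneity at least three.
\end{Theorem}

\begin{proof}
Form $\theta^g$ in the frame of $\theta$, and write $\theta=\theta^g+\phi\circ\theta^g_-$. By lemma \ref{calculus}(b), $\k^{(1)}=\partial\phi^{(1)}$. A normal coboundary is zero, so $\theta$ has order two. By lemma \ref{calculus}(c), in computing $\k^{(2)}$ we may assume that $\Re\theta_0=0$ on $\D$. Lemma \ref{one} then gives $\phi^{(1)}=0$, and therefore $\k^{(2)}=W_g+\partial\phi^{(2)}$. Both $\k^{(2)}$ and $W_g$ are normal, so $\partial\phi^{(2)}=0$.

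If $\Re\theta_0=0$ from the outset, no change of $\theta$ is needed, and lemma \ref{one} gives $\phi^{(2)}=0$ as well.
\end{proof}

Let $\omega^{qc}=\sigma_g^*\omega^{nc}$ be the pull-back of the regular normal Cartan connection by the exact Weyl structure of $g$, as in \cite{CS03,Alt}. Its curvature is called the \emph{Weyl curvature}. Written in a $g$-frame, $\omega^{qc}$ is by definition an adapted form with normal curvature, whose $\g_0$-component preserves $g$ and so has zero real part. Thus both parts of theorem \ref{unique} apply to it.

In particular, the qc Weyl connection is $\nabla+\sum_s\eta^s\otimes\alpha_s$. Half the real trace form identifies $z^+$ with the covector $-g(z,\cdot)$, so the homogeneity two part of the Rho-tensor is $-L$. These are the formulae of \cite{Alt}.

\section{Higher homogeneities and local flatness}

\begin{Proposition}\label{vanishing}
For $l\geq3$, every cocycle $\k\in C^2_l$ lies in $\partial C^1_l$.
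\end{Proposition}

\begin{proof}
We have $\k(u,v)\in\g_{l-2}$, $\k(p,u)\in\g_{l-3}$ and $\k(p,p')\in\g_{l-4}$, so only $l\leq6$ occurs. We subtract coboundaries from $\k$ and show that what is left is zero.

\medskip\noindent\emph{The case $l=3$.} The map $\phi\mapsto\partial\phi|_{\Lambda^2V}$ from $\Hom(V,\g_1)$ to $\Hom(\Lambda^2V,D)$ is injective by lemma \ref{elementary}(ii), hence bijective. So we may assume that $\k(p,p')=0$. For $\phi\in\Hom(D,\g_2)$ we have $\partial\phi(p,p')=0$ and $\partial\phi(p,u)=-\phi(u)p$, so we may also assume that $\Re\k(p,u)=0$. Then (\ref{VVD}) and lemma \ref{elementary}(i) show that $A_s(u):=\k(\xi_s,u)$ lies in $\sp(n)$.

Write $\k(u,v)=F(u,v)^+$. Equation (\ref{VDD}) reads
\begin{equation}\label{FA}
I_sF(u,v)=A_s(v)u-A_s(u)v.
\end{equation}
For $c_r=\sum_aF(e_a,I_re_a)$, this gives $I_sc_r=-2I_r\sum_aA_s(e_a)e_a$. Taking $r=s$ shows that $c_s=-2\sum_aA_s(e_a)e_a$. Hence $I_sc_r=I_rc_s$, and $c_r=0$ by lemma \ref{elementary}(ii).

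The $\sp(n)$-component of (\ref{DDD}) is $\Xi+\Theta=0$, where
\[
\Xi(u,v,w)=\cyc u\wedge F(v,w),\qquad \Theta(u,v,w)=2\cyc\sum_s\omega_s(u,v)A_s(w).
\]
Take inner products by summing over all triples of basis vectors. Since $\Xi$ is alternating,
\begin{align*}
-|\Xi|^2=\langle\Theta,\Xi\rangle
&=6\sum_{s,a,b}\big\langle A_s(e_b),\,\Xi(e_a,I_se_a,e_b)\big\rangle\\
&=96\sum_{s,a,b}g\big(A_s(e_b)e_a,\,I_sF(e_a,e_b)\big)=144\sum_{a,b}|F(e_a,e_b)|^2 .
\end{align*}
The second line uses $c_s=0$ and (\ref{trace}) with $B=F(\cdot,e_b)$, followed by skew-symmetrization in $a,b$ and (\ref{FA}). Thus $F=0$. By (\ref{FA}) and lemma \ref{elementary}(i), $A_s=0$ too.

\medskip\noindent\emph{The cases $l\geq4$.} It suffices to arrange that $\k(p,p')=0$. For then (\ref{VVD}) and lemma \ref{elementary}(ii) give $\k(p,u)=0$, and (\ref{VDD}) gives $[p,\k(u,v)]=0$ for all $p$, whence $\k(u,v)=0$.

If $l=6$, then (\ref{VVD}) says that $[u,\k(p,p')]=0$ for all $u$, so $\k(p,p')=0$.

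If $l=5$, write $\k(p,p')=z^+$. The $\sp(n)$-component of (\ref{VVD}) says that $u\wedge z=0$ for all $u$. Taking $u=z\xi_1$ gives $z\xi_1z^*=0$, so $z=0$.

Let $l=4$. Equation (\ref{VVV}) imposes three conditions on $\Hom(\Lambda^2V,\H)$. They are independent, as one sees already on real-valued maps, so the solutions form a space of dimension $9$. By lemma \ref{elementary}(ii), $\phi\mapsto\partial\phi|_{\Lambda^2V}$ maps the $9$-dimensional space $\Hom(V,\g_2)$ injectively into this space, hence onto it. We can therefore remove the $\H$-component of $\k|_{\Lambda^2V}$, and assume that $A_{rs}:=\k(\xi_r,\xi_s)\in\sp(n)$.

Write $\k(\xi_r,u)=(B_ru)^+$. Equation (\ref{VVD}) and the $\sp(n)$-component of (\ref{VDD}) for $(\xi_r,e_a,I_se_a)$ read
\[
A_{rs}=I_sB_r-I_rB_s,\qquad e_a\wedge B_rI_se_a-I_se_a\wedge B_re_a=-2A_{rs}.
\]
Sum the second equation over $a$ and pair it with $A_{rs}$. By (\ref{trace}), $2\langle A_{rs},I_sB_r\rangle=-n|A_{rs}|^2$. Adding the same identity with $r$ and $s$ exchanged, and using the first equation, we get $|A_{rs}|^2=-n|A_{rs}|^2$. Hence $A_{rs}=0$.
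\end{proof}

\begin{Theorem}\label{main}
Let $(M,\D,\Q,[g])$ be a qc manifold of dimension $4n+3$, with Reeb fields if $n=1$, and let $g\in[g]$. The homogeneity two component $W^{qc(2)}$ of the Weyl curvature of $\omega^{qc}$ is the section $W_g$ of $\Lambda^2\D^*\otimes\Lambda^2\D^*$ given by (\ref{Wlong}), with
\[
\lambda=\frac{\scal}{32n(n+2)},\qquad L=\frac12T^0+U+\lambda g .
\]
It is conformally covariant: $W_{\hat g}=e^{2f}W_g$ for $\hat g=e^{2f}g$. It vanishes identically if and only if $M$ is locally qc isomorphic to the standard sphere $S^{4n+3}$. It coincides with the tensor $WR$ of \cite{IV}.
\end{Theorem}

\begin{proof}
The first assertion is theorem \ref{unique} applied to $\omega^{qc}$.

\medskip\noindent\emph{Covariance.} Apply (\ref{gauge}) to $\theta^g$ with $\gamma=\exp(f\varepsilon)$, where $\varepsilon=(1,0)\in\g_0$ acts on $\g_j$ as multiplication by $j$. Then $\theta'_{-1}=e^f\theta^g_{-1}$ and $\theta'_{-2}=e^{2f}\theta^g_{-2}$, so $\theta'$ is adapted and has a $\hat g$-frame. Since $\k'^{(l)}=e^{-lf}\k^{(l)}$, we have $\k'^{(1)}=0$ and $\k'^{(2)}\in\W$. By lemma \ref{Wnormal} and theorem \ref{unique}, $W_{\hat g}$ is the restriction of $K'_0$ to $\D$. But $K'_0=K_0$, and the two frames differ by a scalar factor. So $W_{\hat g}=W_g$ as $\operatorname{End}(\D)$-valued forms, and lowering an index gives the factor $e^{2f}$.

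\medskip\noindent\emph{Flatness.} The standard qc structure of $S^{4n+3}=G/P$ is the $G$-invariant one given at the base point by $D=\g^{-1}/\g^0$. Let $\pi:G\to G/P$ be the projection. For a local map $h:M\to G$, the differential of $\pi\circ h$ is the $\g_-$-component of $h^{-1}dh$, followed by translation by $h$. Hence $\pi\circ h$ is a local qc isomorphism exactly when $h^{-1}dh$ is adapted; the condition on $\theta_{-2}$ is supplied by the Maurer--Cartan equation.

If $M$ is locally isomorphic to the sphere, a local lift of an isomorphism to $G$ thus gives an adapted form with $K=0$. By theorem \ref{unique}, $W$ vanishes for the metric of its frame, and by covariance it vanishes for $g$.

Conversely, let $W_g=0$, so that $\theta^g$ has order three by proposition \ref{two}. Suppose we have an adapted form of order $l\geq3$. Its $\k^{(l)}$ is a cocycle by lemma \ref{calculus}(a). By proposition \ref{vanishing} it equals $-\partial\phi$, and a fixed linear right inverse of $\partial$ makes $\phi$ smooth. Lemma \ref{calculus}(b) then gives an adapted form of order $l+1$. After the steps $l=3,4,5,6$ we have an adapted form $\theta$ with $d\theta+\frac12[\theta,\theta]=0$. Such a form is locally $h^{-1}dh$ for a map $h$ into $G$ \cite[chapter 3]{Sha}, and $\pi\circ h$ is the required local isomorphism.

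\medskip\noindent\emph{Comparison with $WR$.} The definition \cite[(4.8)]{IV} of $WR$ is (\ref{Wlong}) with $\operatorname{tr}L/2n$ in place of $2\lambda$, and with
\[
L(w,I_ry)-L(I_rw,y)+L(I_sw,I_ty)-L(I_tw,I_sy),\qquad (r,s,t)\text{ cyclic},
\]
in place of $T^0(w,I_ry)-T^0(I_rw,y)$. The first two quantities are equal because $\operatorname{tr}L=4n\lambda$. The displayed expression is $g(Nw,y)$ for $N=-I_rL-LI_r+I_sLI_t-I_tLI_s$. The part $U+\lambda\,\mathrm{Id}$ of $L$ commutes with $I_1,I_2,I_3$ and contributes zero to $N$. The part $\frac12\sum_mI_mS_m$ contributes $2S_r$. By (\ref{S}), $N=-(I_rT^0+T^0I_r)$, as required.
\end{proof}

\appendix
\section{Commutators in $\sp(n+1,1)$}

We have $u^*v=g(u,v)+\sum_s\omega_s(u,v)\xi_s$, and $I_s=(-\xi_s,0)$ as an element of $\g_0$. Multiplying the matrices (\ref{matrix}) gives the following, where $(r,s,t)$ is cyclic:
\begin{gather}
[(\zeta,A),u]=Au-u\zeta,\qquad [(\zeta,A),p]=-\bar\zeta p-p\zeta,\notag\\
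[u,v]=v^*u-u^*v=-2\sum_m\omega_m(u,v)\xi_m,\qquad [I_r,\xi_s]=2\xi_t,\qquad [I_r,I_s]=2I_t,\label{br1}\\
[p,z^+]=-zp\in D,\qquad [p,q]=(-qp,0)\in\g_0,\qquad [u,q]=(uq)^+,\label{br2}\\
[u,z^+]=(z^*u,\;u\wedge z),\qquad\text{where } u\wedge z:=zu^*-uz^*\in\sp(n).\label{br3}
\end{gather}
In particular $[\xi_s,z^+]=-I_sz$. The action of $[u,z^+]$ on $w\in D$ is $zu^*w-uz^*w-wz^*u$, that is,
\begin{equation}\label{br4}
[u,z^+]w=g(u,w)z-g(z,w)u-g(z,u)w+\sum_s\big(\omega_s(u,w)I_sz-\omega_s(z,w)I_su-\omega_s(z,u)I_sw\big).
\end{equation}
With $I_0=\mathrm{Id}$, we have $(u\wedge z)w=\sum_{\mu=0}^3\big(g(I_\mu u,w)I_\mu z-g(I_\mu z,w)I_\mu u\big)$. An element $A\in\sp(n)$ is skew and commutes with each $I_\mu$, so
\begin{equation}\label{pair}
\langle A,u\wedge z\rangle=8\,g(Au,z).
\end{equation}
Consequently, for $A\in\sp(n)$ and any real endomorphism $B$ of $D$,
\begin{equation}\label{trace}
\sum_a\big\langle A,\;e_a\wedge BI_se_a-I_se_a\wedge Be_a\big\rangle=16\,\langle A,I_sB\rangle .
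\end{equation}
Indeed, the second term contributes $-8\sum_ag(I_sAe_a,Be_a)=8\langle A,I_sB\rangle$, and the first term turns into the second when the basis $\{e_a\}$ is replaced by $\{I_se_a\}$.

\end{document}
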